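\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bf RIGOROUS BOUNDS ON THE CURIE TEMPERATURE\\ OF BINARY ISING FERROMAGNETS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}Abstract\end{center}

Using a concavity inequality for the bonds that meet at one site, we bound the Curie temperature $T_c$ of quenched binary Ising ferromagnets on the simple-cubic lattice. For all concentrations and couplings we prove that the disorder average of $\ln\cosh(2J/T_c)$ is at least $\ln\cosh 2K_c$, where $K_c$ is the pure critical coupling. It follows that Kouvel's formula is a strict upper bound whenever $J_{AB}^2=J_{AA}J_{BB}$ and the couplings are not all equal. For weak disorder of any type we obtain two-sided second-order bounds, uniform in the concentration. They prove the numerically observed Kouvel bound in this regime, show that the proposed Vonsovskii lower bound can fail, and give the exact leading error of both formulas at an extremum of the Vonsovskii curve. The initial slope of the site-diluted model is shown to lie between $1.02$ and $1.16$.

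\medskip
PACS number(s): 75.10H; 05.50; 75.40C

\section*{I. Introduction}

In a quenched binary Ising ferromagnet each site $i$ of $\mathbb{Z}^3$ carries a spin $\sigma_i=\pm1$ and a frozen species $\tau_i\in\{A,B\}$. The species are independent, with probabilities $p_A=1-q$ and $p_B=q$. The Hamiltonian is
\begin{equation}
H=-\sum_{\langle i,j\rangle}J_{\tau_i\tau_j}\,\sigma_i\sigma_j ,
\end{equation}
where $J_{AA}$, $J_{AB}=J_{BA}$ and $J_{BB}$ are nonnegative and not all zero.

N\'eda \cite{Neda} simulated this model and compared its Curie temperature with the mean-field formulas of Vonsovskii and of Kouvel. He found that the first is usually too low and the second too high, and he recommended their arithmetic mean. He also saw exceptions, with lower simulated values, near extrema of the curve when $J_{AB}$ is not between $J_{AA}$ and $J_{BB}$. His paper reviews the older approximations, including the classification of the phase diagrams by their initial slopes due to Thorpe and McGurn.

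Rigorous work has dealt mostly with independent bonds or with dilution. A correlation is concave in each single coupling, so independent random bonds can be replaced by their means to get an upper bound. Comparisons of this kind can be found in \cite{Berg,ACCN,ACCMM}, and site dilution is treated in \cite{ACCN,CS}. Recently Pei \cite{Pei} obtained lower comparisons for site-diluted XY models by applying Jensen's inequality to one site at a time. The single-bond argument does not apply to an alloy, because one atom changes six couplings together. To our knowledge, the existing bounds do not decide either side of N\'eda's window.

We also average one site at a time, using two inequalities for the bonds at a site. The first gives an explicit upper bound on $T_c$ for all parameters (Theorem 1). Together with the second it gives two-sided bounds for weak disorder (Theorem 2) and for weak dilution (Theorem 3). No simulations are used.

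\section*{II. Theoretical formulas and known facts}

We put $k_B=1$ and write $\E$ for the average over species. Let $\Lambda_n=[-n,n]^3\cap\mathbb{Z}^3$ and
\[
m(T)=\lim_{n\to\infty}\E\av{\sigma_0}^+_{\Lambda_n},\qquad T_c=\sup\{T:m(T)>0\},
\]
with $T_c=0$ if the set is empty. The pure model with coupling $J_{\alpha\beta}$ has Curie temperature $T_{\alpha\beta}=J_{\alpha\beta}/K_c$. The formulas of Vonsovskii, Kouvel and N\'eda, as given in \cite{Neda}, are
\begin{align}
T_V&=p_A^2T_{AA}+2p_Ap_BT_{AB}+p_B^2T_{BB},\\
T_K&=\tfrac12(p_AT_{AA}+p_BT_{BB})+\left[\tfrac14(p_AT_{AA}-p_BT_{BB})^2+p_Ap_BT_{AB}^2\right]^{1/2},\\
T_N&=\tfrac12(T_V+T_K).
\end{align}
Note that $T_K$ is the largest eigenvalue of the matrix $(\sqrt{p_\alpha}\,T_{\alpha\beta}\sqrt{p_\beta})$.

Let $\eta_i=1-q$ on $B$ sites and $\eta_i=-q$ on $A$ sites. This variable has mean zero and variance $v=q(1-q)$. We have
\begin{equation}\label{ab}
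T_{\tau_i\tau_j}=T_V\,[1+a(\eta_i+\eta_j)+b\,\eta_i\eta_j],\qquad
a=\frac{1}{2T_V}\frac{dT_V}{dq},\quad b=\frac{T_{AA}+T_{BB}-2T_{AB}}{T_V}.
\end{equation}
The strength of the disorder is measured by $\delta=|a|+|b|$. The relative variance of a coupling is $\mathcal V=2va^2+v^2b^2$. In the basis $1,\eta/\sqrt v$ the above matrix equals $T_V\left(\begin{smallmatrix}1&a\sqrt v\\ a\sqrt v&bv\end{smallmatrix}\right)$. Hence, uniformly in $q$,
\begin{equation}\label{TKexp}
T_K/T_V=1+va^2\,(1+O(\delta)).
\end{equation}

We use the following published facts about ferromagnetic Ising models.

\begin{itemize}
\item[(F1)] Products of spins have nonnegative means and covariances, so their means increase with the couplings \cite{KS}. The magnetization is concave along rays of nonnegative fields \cite{GHS}.
\item[(F2)] The pure model on $\mathbb{Z}^3$ has a unique Gibbs state for $K\le K_c$. Its pair correlation decays exponentially for $K<K_c$ \cite{ABF} and tends to zero at $K_c$ \cite{ADS}. For $K>K_c$ the free state is the average of the plus and minus states, so its pair correlation is bounded away from zero \cite{Bod}.
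\item[(F3)] A pair correlation is at most the sum, over self-avoiding paths joining the two sites, of the product of $\tanh K_e$ along the path \cite{Fisher}. The connective constant of $\mathbb{Z}^3$ obeys $\mu\le4.7387$ \cite{PT}. Hence $\tanh K_c\ge1/\mu>0.211$.
\end{itemize}

By (F1), in any torus or free box that contains $\Lambda_{n+1}$, and for $y\notin\Lambda_n$,
\begin{equation}\label{crit}
\av{\sigma_0\sigma_y}\le\av{\sigma_0}^+_{\Lambda_n}\le C\sum_{j\in\partial\Lambda_n}\av{\sigma_0\sigma_j}.
\end{equation}
Here $\partial\Lambda_n$ is the inner boundary and $C$ depends only on the largest coupling. Thus long-range order of the averaged correlation implies $m>0$, and its exponential decay implies $m=0$.

We denote by $e_c$ the nearest-neighbour correlation of the pure model at $K_c$. The numerical values $K_c\approx0.221655$ \cite{FXL} and $e_c\approx0.33021$ (quoted in \cite{energy}) will serve only as illustrations.

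\section*{III. The comparison method}

In this section $F=\av{\sigma_x\sigma_y}$ is a pair correlation on a finite graph, with zero field and dimensionless couplings $K_e\ge0$. Parallel bonds are allowed. Put
\[
\ell(K)=\ln\cosh2K .
\]

\begin{lemma}
For every site $o$, $F$ is a jointly concave function of the variables $\ell(K_e)$, where $e$ runs over the bonds at $o$.
\end{lemma}

The change of variables in the proof is Ginibre's \cite{Gin}. Its use for rotated fields is due to Messager, Miracle-Sol\'e and Pfister \cite{MMP}. We apply it to two Ising replicas and analyse the resulting site kernel exactly.

\begin{proof}
By spin-flip symmetry we may fix $\sigma_o=1$. The couplings at $o$ then act as fields. Let $h$ and $h'$ be two choices of these couplings, and define $\bar h\ge0$ by
\[
\cosh^22\bar h_e=\cosh2h_e\,\cosh2h'_e .
\]
By continuity it suffices to show that $F(h)+F(h')\le2F(\bar h)$.

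Encode a pair of spins by an angle $\phi\in\{0,\frac\pi2,\pi,\frac{3\pi}2\}$, through $\sigma=\cos\phi+\sin\phi$ and $\sigma'=\cos\phi-\sin\phi$. Writing $\phi_{ij}=\phi_i-\phi_j$, we have
\[
\sigma_i\sigma_j+\sigma_i'\sigma_j'=2\cos\phi_{ij},\qquad h_e\sigma+h'_e\sigma'=S_e\cos\phi+D_e\sin\phi,
\]
where $S_e=h_e+h_e'$ and $D_e=h_e-h'_e$. Let $\phi$ describe two independent systems with fields $h,h'$. Let $\psi$ describe two more, both with field $\bar h$. Then $2F(\bar h)-F(h)-F(h')$ is a positive multiple of
\begin{equation}\label{four}
\sum_{\phi,\psi}(\cos\psi_{xy}-\cos\phi_{xy})
\prod_{e=ij\not\ni o}e^{2K_e(\cos\psi_{ij}+\cos\phi_{ij})}
\prod_{e=oj}e^{2\bar h_e\cos\psi_j+S_e\cos\phi_j+D_e\sin\phi_j}.
\end{equation}

At each site other than $o$ substitute $\phi=u+u'$ and $\psi=u-u'$. Here $u,u'$ are multiples of $\pi/4$ modulo $2\pi$, and $u-u'$ is a multiple of $\pi/2$. Every pair $(\phi,\psi)$ arises exactly twice. At $o$ put $u=u'=0$. We get
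\[
\cos\psi_{xy}-\cos\phi_{xy}=2\sin u_{xy}\sin u'_{xy},\qquad
\cos\psi_{ij}+\cos\phi_{ij}=2\cos u_{ij}\cos u'_{ij}.
\]
These are positive semidefinite kernels in $(u,u')$. Pointwise products and exponentials preserve this property, and the entries of such a kernel have a nonnegative sum. So (\ref{four}) is nonnegative once we show that the $8\times8$ matrix
\[
k(u,u')=\mathbf 1[u-u'\in\tfrac\pi2\mathbb{Z}]\;e^{2\bar h\cos(u-u')+S\cos(u+u')+D\sin(u+u')}
\]
is positive semidefinite. The case of zero fields covers the constraint at sites not adjacent to $o$.

Shifting either argument by $\pi$ reverses the sign of the exponent. We decompose into functions that are even or odd under this shift, using the representatives $\{0,\frac\pi2\}$ and $\{\frac\pi4,\frac{3\pi}4\}$. Up to a factor 2, $k$ splits into the four blocks
\[
\begin{pmatrix}f(2\bar h+S)&f(D)\\ f(D)&f(2\bar h-S)\end{pmatrix},\qquad
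\begin{pmatrix}f(2\bar h+D)&f(-S)\\ f(-S)&f(2\bar h-D)\end{pmatrix},\qquad f=\cosh,\ \sinh .
\]
The definition of $\bar h$ is equivalent to $\sinh^22\bar h=\sinh^2S+\sinh^2D$. In particular $2\bar h\ge S\ge|D|$, so all diagonal entries are nonnegative. The two $\sinh$ blocks have determinant $\sinh^22\bar h-\sinh^2S-\sinh^2D=0$. The two $\cosh$ blocks have determinants $2\sinh^2S$ and $2\sinh^2D$.
\end{proof}

For bounds in the other direction, take $o\notin\{x,y\}$. Multiply $t_e=\tanh K_e$ by $\sqrt z$ for all bonds at $o$, and call the resulting correlation $F(z)$. Summation over $\sigma_o$ gives
\begin{equation}\label{PQ}
F(z)-F(0)=\frac{\sum_{k\ge1}P_kz^k}{Q(z)},\qquad Q(z)=\sum_{k\ge0}Q_kz^k ,
\end{equation}
with
\[
Q_k=\sum_{|I|=2k}t_I\av{\sigma_I}',\qquad
P_k=\sum_{|I|=2k}t_I\left(\av{\sigma_x\sigma_y\sigma_I}'-\av{\sigma_x\sigma_y}'\av{\sigma_I}'\right).
\]
Here $I$ is a set of bonds at $o$, $t_I=\prod_{e\in I}t_e$, and $\sigma_I$ is the product of the spins at their other ends. The prime refers to the graph without $o$. By (F1), $P_k\ge0$ and $Q_k\ge0$. We define
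\[
Y=Q'(1)/Q(1),\qquad \xi=Q''(1)/Q(1).
\]
These are the means of $k$ and $k(k-1)$ under the probabilities $Q_k/Q(1)$. The variance of $k$ is $U=Y-Y^2+\xi\ge0$.

\begin{lemma}
{\rm(i)} $Y$ is nondecreasing in every coupling, and for $0<z\le1$
\[
F(z)-F(0)\le z^{1-Y}\,[F(1)-F(0)].
\]
{\rm(ii)} Suppose that $o$ has six bonds with a common coupling $K>0$. Let $t=\tanh K$, $s=t^2$, $g=(1-s)/t$, and let $X$ be the sum of the six neighbouring spins. Then
\begin{align}
\av{\sigma_oX}&=6t+2gY,\label{id1}\\
s\av{X^2}&=6s(1+5s)+2(1-s)(1+9s)Y+4(1-s)^2\xi .\label{id2}
\end{align}
If $Y<1$, the derivatives of $F$ with respect to this common coupling satisfy
\begin{equation}\label{curv}
\frac{2K}{\sinh2K}\left(2-4Y-\frac{2\xi}{1-Y}-\cosh2K\right)F_K\ \le\ KF_{KK}\ \le\ \frac{4K}{\sinh4K}\,F_K .
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $c_e$ be the correlation across the bond $e$ when $e$ is deleted. The dependence of $Q(1)$ on $t_e$ is through a factor $1+t_ec_e$. Hence $2Y=\sum_{e\ni o}t_ec_e/(1+t_ec_e)$, which is nondecreasing by (F1). Jensen's inequality gives $Q(z)\ge z^YQ(1)$. Also $z^k\le z$ for $k\ge1$. Inserting both bounds in (\ref{PQ}) proves the claim.

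(ii) With $N=s\,d/ds$ we have $d/dK=2gN$ and $NY=U$. Moreover $g=2/\sinh2K$ and $dg/dK=-g^2\cosh2K$. The partition function is proportional to $Q\cosh^6K$. The first derivative of its logarithm is (\ref{id1}). The second is
\[
\av{X^2}-\av{\sigma_oX}^2=6(1-s)+4g^2U-2g^2Y\cosh2K .
\]
Since $\cosh2K=(1+s)/(1-s)$, this rearranges to (\ref{id2}).

Each term $f_k$ of (\ref{PQ}) is nonnegative and obeys
\[
Nf_k=(k-Y)f_k,\qquad N^2f_k=[(k-Y)^2-U]f_k .
\]
The ratio of the two coefficients is $k-Y-U/(k-Y)$, which is smallest at $k=1$. Therefore
\[
N^2F\ge\left(1-2Y-\frac{\xi}{1-Y}\right)NF .
\]
Now $F_K=2gNF$ and $F_{KK}=4g^2N^2F-g\cosh(2K)F_K$, which gives the lower bound in (\ref{curv}). The upper bound is the inequality $F_{KK}\le(\ell''/\ell')F_K$, which follows from Lemma 1.
\end{proof}

Define $Y_c$ and $\xi_c$ by (\ref{id1}) and (\ref{id2}) in the infinite pure lattice at $K_c$. They are nonnegative, being limits of finite-volume values. Put
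\begin{equation}\label{theta}
\theta_-=\frac{2K_c}{\sinh2K_c}\left(2-4Y_c-\frac{2\xi_c}{1-Y_c}-\cosh2K_c\right),\qquad
\theta_+=\frac{4K_c}{\sinh4K_c}.
\end{equation}

\begin{lemma}
We have $0.211<\tanh K_c<0.24$, $\;Y_c<0.0964$, $\;2K_c/\sinh2K_c>0.9604$, and
\[
\theta_->\tfrac12,\qquad\theta_+<0.89 .
\]
\end{lemma}

\begin{proof}
Let $t,s,g$ refer to $K_c$. We use Qiu's improvement \cite{Qiu} of the infrared bound \cite{FSS}. It states that on an even torus with nearest-neighbour correlation $e$, every real function $f$ satisfies
\begin{equation}\label{IR}
\Big\langle\Big(\sum_{\rm bonds}\nabla f\,\nabla\sigma\Big)^2\Big\rangle\le\kappa\sum_{\rm bonds}(\nabla f)^2,\qquad \kappa=t+t^{-1}-2e .
\end{equation}
For convenience we give a derivation. If $\tan^2\chi=t$, the bond weight is proportional to $\cos(\chi\nabla\sigma)$. The kernel $\cos(\phi-\phi')$ is positive semidefinite, so the usual reflection argument \cite{FSS} shows that $\sum_\sigma\prod\cos(\chi\nabla\sigma+\nabla f)$ is maximal at $f=0$. Expanding to second order, with $\tan(\chi\nabla\sigma)=\sqrt t\,\nabla\sigma/(1-t)$, gives (\ref{IR}).

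We pass to infinite volume. By (F2) the spectral measure of the spins has no atom at zero momentum. By (\ref{IR}) its density is at most $\kappa/[6(1-\gamma)]$, where $\gamma=\frac13(\cos k_1+\cos k_2+\cos k_3)$. The mean of $1/(1-\gamma)$ over the Brillouin zone is Watson's integral $1+w$, with $w=0.516386\ldots$. The mean of $\gamma^2/(1-\gamma)$ is $w$. Applying the bound to $\sigma_o$ and to $X$, and using (\ref{id1}), we find
\[
1\le\kappa(1+w)/6,\qquad\av{X^2}\le6w\kappa,\qquad\kappa=g\,(1-2Y_c/3).
\]

The first inequality gives $g>3.95$, so $t<0.24$. By (F3), $t>0.211$. The second inequality and (\ref{id2}) give
\[
d(t)\,Y_c+2(1-s)\,\xi_c\le n(t),
\]
where
\[
d(t)=1+9t^2+2wt,\qquad n(t)=3wt-\frac{3t^2(1+5t^2)}{1-t^2}.
\]
On $[0.211,0.24]$ we have $d<1.77<2(1-s)$. Hence $Y_c+\xi_c\le n/d$.

On the same interval $d'>4.8$ and $-n'\ge3(2t+24t^3-w)>0.39$, so that $n\ge n(0.24)>0.135$. It follows that $(n/d)'<-0.42$. The derivative of $(1+t^2)/(1-t^2)$ is below $1.09$. Therefore both $n/d$ and $4n/d+(1+t^2)/(1-t^2)$ are largest at $t=0.211$. At that point $n/d<0.0964$ and $(1+t^2)/(1-t^2)<1.0932$.

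Thus $Y_c<0.0964$, and $4Y_c+2\xi_c/(1-Y_c)\le4n/d$. The bracket in (\ref{theta}) therefore exceeds $2-0.3856-1.0932=0.5212$. Its prefactor is at least $(1-s)(1+s/3)>0.9604$. The product exceeds $0.5005$. Finally, $K_c>0.2142$ gives $\theta_+<0.89$.
\end{proof}

The last lemma controls error terms uniformly in the volume. Write $\partial_e=\partial/\partial K_e$ and $G_e=\partial_eF\ge0$.

\begin{lemma}
Suppose that all couplings lie in $[0.1,0.3]$. There is an absolute constant $C$ such that $G_e\le CF$, and such that all first and second partial derivatives of $G_e$ are at most $CG_e$ in absolute value.
\end{lemma}

\begin{proof}
Write $\sigma_f$ for the product of the two spins of a bond $f$. Introduce a second replica $\sigma'_i=\sigma_i\zeta_i$. With $Z$ the partition function,
\[
Z^2G_e=\frac12\sum_\zeta(1-\zeta_x\zeta_y)(1-\zeta_e)\sum_\sigma\sigma_x\sigma_y\sigma_e\prod_{f:\,\zeta_f=1}(\cosh2K_f+\sigma_f\sinh2K_f).
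\]
This is a nonnegative combination of products that contain, for each $f$, one of the factors $1$, $\cosh2K_f$, $\sinh2K_f$. In the same way $Z$ and $ZF$ are nonnegative combinations of products of factors $\cosh K_f$ or $\sinh K_f$. Each differentiation multiplies such a product by a bounded factor. The quotient rule completes the proof.
\end{proof}

\section*{IV. Results}

\subsection*{A. An upper bound for all parameters}

\begin{theorem}
Let $T_*$ be the unique positive solution of
\begin{equation}\label{Tstar}
\sum_{\alpha,\beta}p_\alpha p_\beta\,\ln\cosh\frac{2J_{\alpha\beta}}{T_*}=\ln\cosh2K_c .
\end{equation}
For all $0<q<1$ and all ferromagnetic couplings,
\begin{equation}\label{main}
T_c\ \le\ T_*\ \le\ \left[(1-q)^2T_{AA}^2+2q(1-q)T_{AB}^2+q^2T_{BB}^2\right]^{1/2}.
\end{equation}
The second inequality is strict unless the three couplings are equal. At every temperature, $m(T)$ is at most the spontaneous magnetization of the pure model with coupling $\bar K$, where $\ell(\bar K)=\sum p_\alpha p_\beta\,\ell(J_{\alpha\beta}/T)$.
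\end{theorem}

\begin{proof}
Merge all spins outside $\Lambda_n$ into one spin $\sigma_y$, keeping the bonds. Then $\av{\sigma_0}^+_{\Lambda_n}=\av{\sigma_0\sigma_y}$. Regard this as a function of the random variables $\ell(K_e)$, and average over the species one at a time.

With the other species fixed, a given species affects only bonds that meet at one site of the merged graph. By Lemma 1 and Jensen's inequality, we get an upper bound by replacing each $\ell(K_e)$ by its average over that species. The new variable on a bond still depends only on the species at its ends, so the step can be repeated. At the end all bonds have coupling $\bar K$. Letting $n\to\infty$ proves the statement about $m(T)$. If $T>T_*$, then $\bar K<K_c$ and so $m(T)=0$.

The function $z\mapsto\ell(\sqrt z)$ is strictly concave, since its derivative is $\tanh(2\sqrt z)/\sqrt z$. Jensen's inequality in (\ref{Tstar}) gives the second bound in (\ref{main}), and its strictness.
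\end{proof}

The proof applies without change to any lattice and any number of species.

\begin{corollary}
The inequality $T_c<T_K$ holds in each of the following cases:

{\rm(i)} $J_{AB}^2=J_{AA}J_{BB}$, $J_{AA}\ne J_{BB}$, and $0<q<1$;

{\rm(ii)} $J_{AA}>0$, $J_{AB}\ne J_{AA}$, $J_{BB}$ is arbitrary, and $q>0$ is small enough.
\end{corollary}

\begin{proof}
In case (i), both $T_K$ and the right side of (\ref{main}) equal $p_AT_{AA}+p_BT_{BB}$. In case (ii) let $r=J_{AB}/J_{AA}$. At $q=0$ we have $T_*=T_K=T_{AA}$. By strict concavity of $\ell(\sqrt z)$, the slopes there satisfy
\begin{equation}\label{slopes}
\frac{d\ln T_*}{dq}=\frac{2[\ell(rK_c)-\ell(K_c)]}{K_c\,\ell'(K_c)}<r^2-1=\frac{d\ln T_K}{dq}.
\end{equation}
\end{proof}

The bound can improve on $T_K$ in other cases as well. For $(T_{AA},T_{AB},T_{BB})=(100,150,200)$ and $q=\frac12$, the formulas give $T_V=150$, $T_*\approx153.6$ and $T_K\approx154.1$.

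When $J_{AB}$ is far from $\sqrt{J_{AA}J_{BB}}$, $T_*$ can be well above $T_K$. Fisher's method (F3) then supplies a simple complement. The mean weight of a self-avoiding path of length $n$ is at most $\rho^n$, where $\rho$ is the largest eigenvalue of $(\sqrt{p_\alpha p_\beta}\tanh(J_{\alpha\beta}/T))$. If $\varphi\ge0$ is a corresponding unit eigenvector, the weights $\sqrt{p_\alpha p_\beta}\,\varphi_\alpha\varphi_\beta$ have sum at most one. Concavity of $\tanh$ then gives $\rho\le\tanh(K_cT_K/T)$. Hence, for all parameters,
\begin{equation}\label{saw}
T_c\le\frac{K_c}{\operatorname{artanh}(1/4.7387)}\,T_K\approx1.035\,T_K .
\end{equation}
Unlike (\ref{main}), this bound is not exact for the pure system and never gives $T_c\le T_K$.

\subsection*{B. Two-sided bounds for weak disorder}

\begin{theorem}
For every $\varepsilon>0$ there is $\delta_0>0$ such that, for all $0<q<1$ and all couplings with $\delta\le\delta_0$,
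\begin{equation}\label{weak}
\theta_-va^2-K_ce_c\,v^2b^2-\varepsilon\mathcal V\ \le\ \frac{T_c}{T_V}-1\ \le\ \theta_+va^2-K_ce_c\,v^2b^2+\varepsilon\mathcal V .
\end{equation}
The constants are those of {\rm(\ref{theta})}, so that $\theta_->\frac12$ and $\theta_+<0.89$.
\end{theorem}

\begin{proof}
We interpolate between the alloy and a pure model and compare derivatives, in the manner of \cite{AG}. Assume $\delta>0$ and $\varepsilon\le1$. Let $\Delta_-$ and $\Delta_+$ be the left and right sides of (\ref{weak}), and let $\Delta$ be one of them. Then $\Delta=O(\delta^2)$. Since $m(T)$ is monotone, it suffices to consider temperatures with $|T/T_V-1|\le\delta$.

Put $K=K_cT_V/T$. On a torus of side $L$, give the bond $e=ij$ the coupling
\[
K_e(\lambda)=K\left[1+(1-\lambda^2)\Delta+\lambda a(\eta_i+\eta_j)+\lambda b\,\eta_i\eta_j\right],\qquad0\le\lambda\le1 .
\]
By (\ref{ab}), $\lambda=1$ is the alloy at temperature $T$. The value $\lambda=0$ is the pure model with coupling $K(1+\Delta)$. Define
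\[
\Phi(\lambda)=\E F,\qquad \mathcal D_i=\sum_{e\ni i}\partial_e,\qquad
\Gamma=\sum_e\E G_e=\tfrac12\sum_i\E\,\mathcal D_iF .
\]
Then
\begin{equation}\label{der}
\Phi'/K=-2\lambda\Delta\,\Gamma+a\sum_i\E[\eta_i\,\mathcal D_iF]+b\sum_{e=ij}\E[\eta_i\eta_jG_e].
\end{equation}
Below, $o(1)$ refers to the limit $\delta\to0$, $L\to\infty$. All estimates are uniform in $q$, $\lambda$, $T$, $x$, $y$ and in the values $\eta_i\in[-1,1]$.

\emph{Local estimates.} All couplings are $K_c+O(\delta)$. By (F1), a correlation of two spins near a site $i$ lies between two values computed in a box of radius $n$ around $i$. The lower one has free boundary conditions and coupling $K_c-O(\delta)$. The upper one has plus boundary conditions and coupling $K_c+O(\delta)$. Let $\delta\to0$ and then $n\to\infty$. Uniqueness of the critical state shows that the correlation equals its pure critical value up to $o(1)$. In particular,
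\begin{equation}\label{loc1}
\partial_eG_e=-2\av{\sigma_e}G_e=-(2e_c+o(1))\,G_e .
\end{equation}

By Lemma 4, changing a bounded number of couplings by $O(\delta)$ changes $G_e$ and its first derivatives by $O(\delta)G_e$. For $i\notin\{x,y\}$, reset the six couplings at $i$ to $K_c$. By (\ref{id1}) and (\ref{id2}) we then have $Y=Y_c+o(1)$ and $\xi=\xi_c+o(1)$. Apply (\ref{curv}) and restore the couplings. This gives
\begin{equation}\label{loc2}
(\theta_--o(1))\,\mathcal D_iF\le K\,\mathcal D_i^2F\le(\theta_++o(1))\,\mathcal D_iF .
\end{equation}
For $i\in\{x,y\}$, both $\mathcal D_iF$ and $\mathcal D_i^2F$ are $O(F)$ by Lemma 4.

\emph{Averaging.} Let $\E_i$ be the expectation in which $\eta_i$ is instead uniform on $[-q,1-q]$. Define $\E_{ij}$ in the same way for two sites. For any smooth function $f$ of the $\eta$'s,
\begin{equation}\label{ibp}
\E[\eta_if]=v\,\E\big[f|_{\eta_i=1-q}-f|_{\eta_i=-q}\big]=v\,\E_i\Big[\frac{\partial f}{\partial\eta_i}\Big].
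\end{equation}
On functions of the couplings, $\partial/\partial\eta_i=\lambda K\sum_{j\sim i}(a+b\eta_j)\,\partial_{ij}$. By Lemma 4, $\E_iG_e$ and $\E_{ij}G_e$ both equal $(1+O(\delta))\E G_e$.

For $e=ij$, use (\ref{ibp}) at both ends, followed by Lemma 4 and (\ref{loc1}):
\begin{align}
b\,\E[\eta_i\eta_jG_e]&=v^2b\,\E_{ij}\big[\lambda Kb\,\partial_eG_e+O(\lambda^2\delta^2)G_e\big]\nonumber\\
&=\lambda\big[-2K_ce_cv^2b^2+o(1)\mathcal V\big]\,\E G_e .\label{bterm}
\end{align}
Here we used $v^2|b|\delta^2=O(\delta\mathcal V)$. Similarly,
\[
a\,\E[\eta_i\mathcal D_iF]=\lambda va^2K\,\E_i[\mathcal D_i^2F]+\lambda vabK\sum_{j\sim i}\E_i[\eta_j\,\partial_{ij}\mathcal D_iF].
\]
Another use of (\ref{ibp}), now at $j$, shows that each expectation in the last sum is $O(v\delta)\,\E\mathcal D_iF$. Since $v^2|ab|\le\mathcal V$, we obtain
\begin{equation}\label{aterm}
a\,\E[\eta_i\mathcal D_iF]=\lambda va^2K\,\E_i[\mathcal D_i^2F]+O(\lambda\delta\mathcal V)\,\E\mathcal D_iF .
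\end{equation}

\emph{Integration.} Insert (\ref{loc2}), (\ref{bterm}) and (\ref{aterm}) in (\ref{der}). The sites $x$ and $y$ contribute $O(\Phi)$. We find
\begin{align*}
\Phi'&\le2\lambda K\Gamma\big[\theta_+va^2-K_ce_cv^2b^2-\Delta+o(1)\mathcal V\big]+C\Phi,\\
\Phi'&\ge2\lambda K\Gamma\big[\theta_-va^2-K_ce_cv^2b^2-\Delta-o(1)\mathcal V\big]-C\Phi .
\end{align*}
Take $\delta$ small and $L$ large, so that the $o(1)$ terms are below $\varepsilon$.

For $\Delta=\Delta_+$ we get $\Phi(1)\le e^C\Phi(0)$. If $T>T_V(1+\Delta_+)$, the pure model at $\lambda=0$ is subcritical. Letting $L\to\infty$, (F2) and (\ref{crit}) give $m(T)=0$.

For $\Delta=\Delta_-$ we get $\Phi(1)\ge e^{-C}\Phi(0)$. If $T<T_V(1+\Delta_-)$, the pure model has long-range order by (F2). Then (\ref{crit}) gives $m(T)>0$.
\end{proof}

By (\ref{TKexp}), the formulas $T_V$, $T_N$ and $T_K$ assign the coefficients $0$, $\frac12$ and $1$ to $va^2$. Theorem 2 excludes all three values. The three formulas also miss the term in $b^2$, whose coefficient $K_ce_c\approx0.073$ is determined exactly.

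\begin{corollary}
There is $\delta_1>0$ such that the following statements hold for all $0<q<1$ and $0<\delta\le\delta_1$.

{\rm(i)} $T_c<T_K$, with no relation between the couplings assumed.

{\rm(ii)} If $J_{AB}^2=J_{AA}J_{BB}$, then $T_V<T_N<T_c<T_K$.

{\rm(iii)} At an extremum of $T_V(q)$ we have $T_c<T_V=T_N=T_K$, and as $\delta\to0$
\[
T_V-T_c=(K_ce_c+o(1))\;q^2(1-q)^2\,\frac{(T_{AA}+T_{BB}-2T_{AB})^2}{T_V}.
\]

{\rm(iv)} If $J_{AB}=J_{AA}$ and $q\le0.04$, then $T_c<T_V$.
\end{corollary}

\begin{proof}
Compare (\ref{weak}) with (\ref{TKexp}), taking $\varepsilon$ small. Statement (i) follows from $\theta_+<1$ and $e_c>0$. In (ii) we have $b=a^2$, so the $b^2$ term is negligible, and $\theta_->\frac12$. In (iii) we have $a=0$. In (iv) we have $a=qb$, so the main terms of the upper bound add up to $vqb^2[\theta_+q-K_ce_c(1-q)]$. Since $K_ce_c\ge K_c\tanh K_c>0.045$, the bracket is below $-0.007$. Also $\mathcal V\le2vqb^2$ in this case.
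\end{proof}

Statement (iii) has the sign and location of the deviations seen in \cite{Neda}. The strict inequality in (iv) persists when $J_{AB}$ is moved slightly towards $J_{BB}$, because the upper bound in (\ref{weak}) is continuous. So $T_V$ can fail to be a lower bound even when $J_{AB}$ lies strictly between $J_{AA}$ and $J_{BB}$.

\subsection*{C. Site dilution}

Let $J_{AB}=J_{BB}=0$. Corollary 1 gives $T_c(q)<(1-q)\,T_c(0)$ for all $0<q<1$. Near $q=0$ we can bound the slope from both sides.

\begin{theorem}
All limit points of $[1-T_c(q)/T_c(0)]/q$ as $q\downarrow0$ lie in the interval
\begin{equation}\label{dil}
\left[\frac{\ln\cosh2K_c}{K_c\tanh2K_c},\ \frac{\sinh2K_c}{2K_c\,(1-Y_c)}\right]\subset(1.02,\,1.16),
\end{equation}
where $Y_c=\frac32(e_c-\tanh K_c)\sinh2K_c$.
\end{theorem}

\begin{proof}
The left endpoint comes from Theorem 1 and (\ref{slopes}) with $r=0$. Put $t=\tanh K_c$ and $s=t^2$. In the range given by Lemma 3 we have $\ell(K_c)\ge2s$ and $K_c\le t(1+0.36s)$. So this endpoint is at least $(1+s)/(1+0.36s)>1.02$.

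For the right endpoint let $K=J_{AA}/T$ be slightly above $K_c$. Let $Y(K)$ be the value of $Y$ in the infinite pure lattice with free boundary conditions. As in the proof of Theorem 2, $Y(K)\to Y_c$ when $K\downarrow K_c$. By Lemma 2(i), $Y\le Y(K)$ at every site of every finite subgraph with couplings at most $K$.

Choose $z=(1-q)^{1/(1-Y(K))}$. At any site other than $x$ and $y$, Lemma 2(i) gives
\[
F(z)\le(1-q)F(1)+qF(0).
\]
Thus we get a lower bound by replacing a randomly occupied site by an occupied one whose factors $\tanh K_e$ are multiplied by $\sqrt z$. Condition on $x$ and $y$ being occupied, and make this replacement successively at all other sites of a free box. It follows that $\E\av{\sigma_x\sigma_y}$ is at least $(1-q)^2$ times the pure correlation with $\tanh K'=z\tanh K$. By (F2) and (\ref{crit}), $m(T)>0$ whenever
\[
(1-q)^{1/(1-Y(K))}\tanh K>\tanh K_c .
\]
Since $d\ln\tanh K/d\ln K=2K/\sinh2K$, the first order in $q$ gives the right endpoint. By Lemma 3 it is below $1/(0.9604\cdot0.9036)<1.16$. The expression for $Y_c$ is (\ref{id1}).
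\end{proof}

With the published numerical values of $K_c$ and $e_c$, the interval (\ref{dil}) is about $[1.03,1.12]$. The slope $1.13$ used in \cite{Neda} is then slightly too large.

\section*{V. Conclusions}

Equation (\ref{Tstar}) is a proved upper bound on the Curie temperature for every composition and all ferromagnetic couplings. It needs only the pure critical coupling as input, and it is exact for the pure systems.

Kouvel's formula is an upper bound in three regimes: for $J_{AB}^2=J_{AA}J_{BB}$ at any disorder strength, at small concentration when $J_{AB}\neq J_{AA}>0$, and for all sufficiently weak disorder. Vonsovskii's formula is not a lower bound in general. For weak disorder the arithmetic mean of the two is strictly too low when $J_{AB}^2=J_{AA}J_{BB}$. It is strictly too high at an extremum of $T_V$, where its leading error is now known.

We have not proved $T_c\le T_K$ for all parameters; in full generality we have only (\ref{main}) and (\ref{saw}). The range $\delta_0$ in Theorem 2 is also not explicit.

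\end{document}
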